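\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rmd{\mathrm d}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\wt{\widetilde}

\begin{document}

\title[Local Smoothing on Waveguides]{A Short Proof of Local Smoothing Estimates on Waveguides Using Weighted $L^2$ Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35Q41, 42B37.}
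\keywords{Schr\"odinger operator, local smoothing, waveguide, weighted estimate, decoupling}

\begin{abstract}
We give a short proof of the local smoothing theorem of Sun and Tan on $\T^m\times\R^n$, for all of their phases and exponents. We work with the integral of the squared solution over a set. In this form, Euclidean refined decoupling passes to the waveguide by lifting the set, and the two-ends induction needs no pigeonholing of wave packet amplitudes or multiplicities on the waveguide.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

On a waveguide $\T^m\times\R^n$, with $\T^m=\R^m/\Z^m$, a Schr\"odinger wave disperses in $n$ directions and recurs in the other $m$. Strichartz estimates that reflect both effects can be found in \cite{B}. Here we consider initial data in $L^p$.

For a real phase $\Phi$ on $\R^{m+n}$, write
\[
U_\Phi(t)f(x,y)=\sum_{k\in\Z^m}\int_{\R^n}\widehat f(k,\xi)\,e\big(k\cdot x+\xi\cdot y+t\Phi(k,\xi)\big)\,\rmd\xi .
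\]
The local smoothing problem is to decide when
\begin{equation}\label{eq:main}
\|U_\Phi(t)f\|_{L^p(\T^m\times\R^n\times[0,1])}\lesssim\|f\|_{L^p_s(\T^m\times\R^n)},
\end{equation}
where $L^p_s$ is the Bessel potential space. For $\Phi(\omega)=|\omega|^2$, Chen, Guo, Shen and Yan \cite{CGSY} used the decoupling theorem of \cite{BD} to find the optimal $s$, up to the endpoint, when $p\ge2+4/(m+n)$. Sun and Tan \cite{ST} lowered the threshold for $p$ and allowed more general phases. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm:main}
Let $m,n\ge1$ and $a_0>1$. Let $\Phi\in C^1(\R^{m+n})\cap C^\infty(\R^{m+n}\setminus\{0\})$ be real, with
\[
\nabla^2\Phi(\omega)\sim|\omega|^{a_0-2}I,\qquad |D^\gamma\Phi(\omega)|\lesssim|\omega|^{a_0-|\gamma|}\quad(|\gamma|\ge3,\ \omega\ne0).
\]
For $a_0\le2$, put
\[
p_0=\begin{cases}
2+\dfrac4{m+2},&n=1,\\[8pt]
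2+\dfrac8{2m+7},&n=2,\\[8pt]
2+\dfrac{4(7n+36)}{(7n+36)m+11n^2+54n},&n\ge3.
\end{cases}
\]
For $a_0>2$, put $j_*=\min\{m,a_0n/(2(a_0-2))\}$ and
\[
p_0=\begin{cases}
2+\dfrac{4a_0}{2a_0+(4-a_0)_+\,j_*},&n=1,\\[8pt]
2+\dfrac{8a_0}{7a_0+(6-a_0)_+\,j_*},&n=2,\\[8pt]
2+\dfrac{4a_0(7n+36)}{a_0n(11n+54)+(16n+72-a_0n)_+\,j_*},&n\ge3.
\end{cases}
\]
Then \eqref{eq:main} holds whenever $p_0\le p<\infty$ and
\[
s>(m+a_0n)\Big(\frac12-\frac1p\Big)-\frac{a_0}p .
\]
\end{theorem}

By \cite[Theorem 1.2]{ST}, the bound on $s$ cannot be lowered, and $p_0$ is optimal when $n=1$ and $a_0\le2$. For the Euclidean problem and its relation to Fourier restriction, see \cite{R,RS,GMZ,GOW}.

Like \cite{ST}, we follow the strategy of Wang and Wu \cite{WW}, and we quote the same Euclidean results. These are the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{GIOW} and the two-ends inequalities of \cite{WW,KT}. No result of \cite{ST} is assumed. The simplification lies in the passage from these inputs to the waveguide, and it has three parts.

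First, we estimate $\int_E|u|^2$, where $u$ is the solution and $E$ is a set. Carbery, Iliopoulou and Wang \cite{CIW} observed that refined decoupling bounds this integral in terms of the measure of $E$ in each wave packet tube; see also \cite{CLPY}. Such a bound is additive in the $L^2$ mass and does not mention amplitudes or multiplicities. It therefore transfers to $\T^m\times\R^n$ in a few lines (Lemma \ref{lem:waveguide}). This replaces both the continuous extension of the periodic frequencies and the waveguide decoupling theorem of \cite[Sections 3 and 5]{ST}.

Second, we measure the data by an $\ell^p$ sum of local $L^2$ norms. A single norm then does the work of the $L^2$ norm and the maximal local average in \cite{ST}. Incidence geometry is needed only to count the cubes from which certain tubes start, and no restricted interpolation is needed.

Third, the two-ends reduction is one splitting. Each tube marks the few subcubes in which it meets $E$ most often. Marked subcubes are handled by induction. In every other subcube, the marked ones supply a two-ends shading that is at least as rich.

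Several other ideas are borrowed. Relating each tube to a few subcubes goes back to Wolff \cite{Wo} and Tao \cite{T03}, and Wu \cite{Wu} has run a two-ends induction for weighted $L^2$ estimates in the plane. The projective map in Lemma \ref{lem:count} is of the kind used in \cite{T99}. We take that map, the averaging scale $T/r^{1/2}$ and the choice of the parameter $j$ from \cite{ST}.

Section \ref{sec:preliminaries} contains a kernel bound and the incidence estimates. In Section \ref{sec:reductions} we reduce Theorem \ref{thm:main} to a local weighted estimate. Wave packets are constructed in Section \ref{sec:packets}, and refined decoupling is transferred in Section \ref{sec:decoupling}. Section \ref{sec:proof} finishes the proof, and Appendix \ref{sec:p0} checks the value of $p_0$.

\textbf{Notation.}
We put $e(t)=e^{2\pi it}$ and write $\psi(D)$ for the Fourier multiplier with symbol $\psi$. The torus $\T^m_L=\R^m/L\Z^m$ carries Lebesgue measure, of total mass $L^m$. Functions on $\T_L^m\times\R^n$ are identified with their periodic extensions, on which $\psi(D)$ acts by convolution with its Euclidean kernel. For $F\subset\R^n$ or $F\subset\R^{n+1}$, we write $\wt F=\T_L^m\times F$. The dyadic cubes of side $\rho$ in $\R^n$ form the family $\cD_\rho$.

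There is one large parameter $R$, and there are two small ones, $\eps$ and $\eps_0\le\eps^4$. We always assume that $R$ is large in terms of both, since bounded $R$ affects only the constants. We write $A\lessapprox B$ if $A\le C_{\eps,\eps_0}R^{C_\eps\eps_0}B$. An exponent written as $C$ does not depend on $\eps$ or $\eps_0$. The symbol $O(R^{-N})$ means that the bound holds for every $N$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Oscillatory Integral Estimates}
Call a pair $(\Psi,\chi)$ of smooth functions on $\R^d$ \emph{admissible} if $\Psi$ is real, all derivatives of $\Psi$ and $\chi$ are bounded, $\chi$ is supported in a cube $\Omega$ of side $\sim1$, and $\nabla^2\Psi\sim I$ on $2\Omega$. Our constants depend on the pair only through these bounds. Freezing some of the variables, at a point of the projection of $\Omega$, leaves an admissible pair with the same bounds.

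A function $\psi$ is an \emph{$r$-bump at $\omega_0$} if it is supported in $B(\omega_0,Cr^{-1/2})$ and $|D^\gamma\psi|\lesssim r^{|\gamma|/2}$ for all $\gamma$.

\begin{lemma}\label{lem:kernel}
If $r\ge1$ and $\psi$ is an $r$-bump at $\omega_0$, then the kernel $K_t$ of $e(t\Psi(D))\psi(D)$ satisfies, for every $N$,
\[
|K_t(z)|\lesssim r^{-d/2}\Big(1+\frac{|z+t\nabla\Psi(\omega_0)|}{r^{1/2}+|t|r^{-1/2}}\Big)^{-N}.
\]
\end{lemma}

\begin{proof}
Substitute $\omega=\omega_0+r^{-1/2}w$. Up to a constant, the phase becomes
\[
r^{-1/2}(z+t\nabla\Psi(\omega_0))\cdot w+(t/r)\phi(w),
\]
where all derivatives of $\phi$ are bounded on the support. Put $e((t/r)\phi)$ into the amplitude and integrate by parts $N$ times.
\end{proof}

\subsection{Incidence Geometry Estimates}

\begin{definition}
Let $\cL$ be a family of lines in $\R^{n+1}$ and $0<\delta<1$. A shading assigns to each $\ell\in\cL$ a union $Y(\ell)$ of $\delta$-balls inside $N_\delta(\ell)\cap B(0,1)$. It is $\lambda$-dense if $|Y(\ell)|\ge\lambda\delta^n$ for all $\ell$. For $0<\eps_2<\eps_1<1$, it is $(\eps_1,\eps_2)$-two-ends if $|Y(\ell)\cap J|\lesssim\delta^{\eps_2}|Y(\ell)|$ for all $\ell$ and all $\delta\times\delta^{\eps_1}$-tubes $J\subset N_\delta(\ell)$.
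\end{definition}

The following four estimates are Lemma 3.3, Theorem 2.1, Lemma 3.1 and Theorem 3.5 of \cite{WW}. The first is Bourgain's bush estimate. The second rests on the Furstenberg set theorem \cite{OS,RW}; see also \cite{WW2}. The fourth is due to Katz and Tao \cite{KT}, and we use it in the form given in \cite{WW}.

\begin{proposition}\label{prop:twoends}
Let the lines of $\cL$ have $\delta$-separated directions, and let $Y$ be a $\lambda$-dense, $(\eps_1,\eps_2)$-two-ends shading. Put $\Sigma=\sum_\ell|Y(\ell)|$. Then, with constants depending on $n,\eps_1,\eps_2$,
\[
\Big|\bigcup_{\ell\in\cL}Y(\ell)\Big|\gtrsim\delta^{C\eps_1}\cdot
\begin{cases}
\lambda\delta^{n/2}(\delta^n\#\cL)^{1/2}&\text{for all }n,\\
\lambda^{1/2}\,\Sigma&\text{if }n=1,\\
\lambda^{3/4}\delta^{1/2}\,\Sigma&\text{if }n=2,\\
\lambda^{(2n+12)/7}\delta^{3n/7}\,\Sigma^{4/7}&\text{if }n\ge3\text{ and }\lambda\ge\delta^{1/4}.
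\end{cases}
\]
\end{proposition}

We combine them into one inequality. Set
\[
u_1=1,\qquad u_2=\frac23,\qquad u_n=\frac n{2(2n+9)}<\frac14\quad(n\ge3).
\]

\begin{corollary}\label{cor:twoends}
Under the same hypotheses, if $0\le b\le n/(2(2-u_n))$, then
\[
\Big|\bigcup_{\ell\in\cL}Y(\ell)\Big|\gtrsim\delta^{C\eps_1}\,\delta^{n/2}\,(\lambda\delta^{-u_n})^b\,\lambda\delta^n\#\cL .
\]
\end{corollary}

\begin{proof}
We have $\delta^n\#\cL\lesssim1$ and $\Sigma\ge\lambda\delta^n\#\cL$. If $\lambda\le\delta^{u_n}$, the first estimate suffices. If $\lambda>\delta^{u_n}$, the other three give the claim with $b$ replaced by $1/2$, $3/4$ and $(2n+9)/7$, respectively. Each of these is at least $n/(2(2-u_n))$.
\end{proof}

\section{Reductions}\label{sec:reductions}

Let $(\Psi,\chi)$ be admissible on $\R^{m+n}$ and let $R=L^{a_0}$. On $\T_L^m\times\R^n$, define
\[
Sf(\cdot,t)=S(t)f=e(t\Psi(D))\chi(D)f .
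\]

\subsection{Littlewood--Paley Decomposition}

\begin{lemma}\label{lem:LP}
Theorem \ref{thm:main} follows if, for all admissible pairs, $p_0\le p<\infty$ and $\eps>0$,
\begin{equation}\label{eq:scaled}
\|Sf\|_{L^p(\T_L^m\times\R^n\times[0,R])}\lesssim R^{C\eps}(L^mR^n)^{1/2-1/p}\|f\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_1(\omega)=\Phi(\omega)-\Phi(0)-\nabla\Phi(0)\cdot\omega$. Since $a_0>1$, integrating the Hessian along rays gives $|D^\gamma\Phi_1(\omega)|\lesssim|\omega|^{a_0-|\gamma|}$ for every $\gamma$. Replacing $\Phi$ by $\Phi_1$ only translates the solution and multiplies it by a unimodular factor, so we assume $\Phi=\Phi_1$.

For $0\le t\le1$ and $i\ge0$, a smooth piece of $e(t\Phi)-1$ at $|\omega|\sim2^{-i}$ has a kernel of $L^1$ norm $O(2^{-ia_0})$. Summing in $i$ disposes of the frequencies $|\omega|\lesssim1$.

For dyadic $L\ge2$, split the frequencies $|\omega|\sim L$ by boundedly many cutoffs $\chi(\omega/L)$, each $\chi$ being supported in a cube $\Omega$ with $0\notin3\Omega$. Let $\Psi$ be $R^{-1}\Phi(L\,\cdot)$ times a cutoff that equals $1$ on $2\Omega$ and is supported in $3\Omega$. The pair $(\Psi,\chi)$ is admissible uniformly in $L$, and
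\[
U_\Phi(t)\chi(D/L)f(z)=S(Rt)[f(\cdot/L)](Lz).
\]
Apply \eqref{eq:scaled} to a Littlewood--Paley piece of $f$ whose symbol is $1$ on the support of $\chi(\cdot/L)$. This gives
\[
\|U_\Phi(t)\chi(D/L)f\|_{L^p(\T^m\times\R^n\times[0,1])}\lesssim R^{C\eps-1/p}(L^mR^n)^{1/2-1/p}L^{-s}\|f\|_{L^p_s}.
\]
For small $\eps$, the right side is summable over dyadic $L$.
\end{proof}

\subsection{Reduction to a Local Weighted Estimate}
Put $\alpha=\min\{1,2/a_0\}$. Appendix \ref{sec:p0} provides real numbers $j\in[0,m]$ and $b\ge0$ such that
\begin{equation}\label{eq:jb}
(2-u_n)b+(1-\alpha)j=\frac n2,\qquad p_0=2+\frac4{n+j+2b}.
\end{equation}
From now on $p=p_0$ unless stated otherwise, and $\sigma$ is the exponent dual to $p/2$. Thus
\begin{equation}\label{eq:sigma}
\frac1\sigma=1-\frac2p,\qquad \sigma=b+\frac{n+j+2}2 .
\end{equation}
For dyadic $\rho\ge1$, define
\[
\|f\|_{[\rho]}=\Big(\sum_{B\in\cD_\rho}\|f\|_{L^2(\wt B)}^p\Big)^{1/p}.
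\]
This is at most $\|f\|_2$. H\"older's inequality gives, for $\rho\le\rho'$,
\begin{equation}\label{eq:norms}
\|f\|_{[\rho']}^2\le(\rho'/\rho)^{n/\sigma}\|f\|_{[\rho]}^2,\qquad
\|f\|_{[\rho]}^2\le(L^m\rho^n)^{1/\sigma}\|f\|_p^2 .
\end{equation}

Let $1\le r\le T\le R$, with $r$ and $T$ powers of $4$, and put $\rho=T/r^{1/2}$. For fixed $T$, let $A(r)$ be the least constant such that
\begin{equation}\label{eq:A}
\int_E|Sf|^2\le A(r)\,\big(r^{n/2}|E|\big)^{1/\sigma}\,\|f\|_{[\rho]}^2
\end{equation}
for all $f$, all dyadic cubes $\Delta\subset\R^n\times[T,4T)$ of side $r$, and all measurable $E\subset\wt\Delta$.

Let $(y_0,t_0)$ be the center of $\Delta$, and let $f_\Delta$ be the restriction of $f$ to $|y-y_0|\le R^{\eps_0}T$. Lemma \ref{lem:kernel}, applied to the $1$-bump $\chi$, shows that
\begin{equation}\label{eq:local}
|S(f-f_\Delta)|\lesssim R^{-N}(1+|\cdot|)^{-m-n-1}*|f|\qquad\text{on }\wt\Delta .
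\end{equation}
In particular, the left side is $O(R^{-N}\|f\|_{[\rho]})$. By Plancherel's identity and Bernstein's inequality,
\begin{equation}\label{eq:energy}
\|S(t)f\|_2+\|S(t)f\|_\infty\lesssim\|f\|_2 .
\end{equation}

\begin{lemma}\label{lem:trivial}
For $E\subset\wt\Delta$ we have $\int_E|Sf|^2\lessapprox\min\{r,|E|\}\,r^{n/(2\sigma)}\|f\|_{[\rho]}^2$. In particular $A(r)\lessapprox r$, and \eqref{eq:A} holds with a constant $\lessapprox1$ when $|E|\le1$.
\end{lemma}

\begin{proof}
The support of $f_\Delta$ lies over $\lessapprox r^{n/2}$ cubes of $\cD_\rho$. Hence $\|f_\Delta\|_2^2\lessapprox r^{n/(2\sigma)}\|f\|_{[\rho]}^2$. Now use \eqref{eq:local} and \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $A(T)\lesssim R^{C\eps}$ for all $T\le R$ and all small $\eps>0$, then \eqref{eq:scaled} holds for $p_0\le p<\infty$.
\end{lemma}

\begin{proof}
For $0\le t\le1$, the kernel of $S(t)$ is bounded in $L^1$, so these times are harmless. Let $\Delta\subset\R^n\times[T,4T)$ have side $r=T$. Apply \eqref{eq:A} to $f_\Delta$ and $E=\{|Sf_\Delta|>\lambda\}\cap\wt\Delta$. With \eqref{eq:norms}, this gives
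\[
\lambda|E|^{1/p}\lesssim R^{C\eps}(L^mT^n)^{1/2-1/p}\|f_\Delta\|_p .
\]
Since $|\wt\Delta|\le R^C$ and $\|Sf_\Delta\|_\infty\le R^C\|f_\Delta\|_p$, only $O(\log R)$ dyadic levels $\lambda$ matter. So $\|Sf_\Delta\|_{L^p(\wt\Delta)}$ obeys the same bound, up to a factor $\log R$. Sum the $p$-th powers over $\Delta$, using \eqref{eq:local} and the fact that the supports of the $f_\Delta$ have overlap $\lessapprox1$. Summing over $T$ then gives \eqref{eq:scaled} for $p=p_0$.

By \eqref{eq:local} and \eqref{eq:energy}, we also have $\|S(t)f\|_\infty\lessapprox(L^mR^n)^{1/2}\|f\|_\infty$ for $0\le t\le R$. This is \eqref{eq:scaled} for $p=\infty$, and the Riesz--Thorin theorem gives the remaining exponents.
\end{proof}

\section{Wave Packet Decomposition and $L^2$ Estimates}\label{sec:packets}

In this section and the next, $R^\eps\le r\le T$, the cube $\Delta$ is as above, and $f\in L^2$. Put $h=R^{\eps_0}r^{1/2}$.

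Choose real $r$-bumps $\varphi_\theta$ at the points $\omega_\theta\in r^{-1/2}\Z^{m+n}$, with $\sum_\theta\varphi_\theta^2=1$. We keep only the $O(r^{(m+n)/2})$ indices for which $\varphi_\theta\chi\not\equiv0$. For a label $\tau=(\theta,P)$ with $P\in\cD_{r^{1/2}}$, define
\[
a_\tau=1_{\wt P}\,\varphi_\theta(D)e(t_0\Psi(D))f,\qquad f_\tau=e(-t_0\Psi(D))\varphi_\theta(D)a_\tau .
\]
Then $Sf=\sum_\tau Sf_\tau$. For a set $\cV$ of labels, write $f_\cV=\sum_{\tau\in\cV}f_\tau$. The map $f\mapsto(a_\tau)$ is an $L^2$ contraction, and therefore so is its adjoint:
\begin{equation}\label{eq:Bessel}
\sum_\tau\|a_\tau\|_2^2\le\|f\|_2^2,\qquad\|f_\cV\|_2^2\le\sum_{\tau\in\cV}\|a_\tau\|_2^2 .
\end{equation}

Let $c_P$ be the center of $P$ and put $v_\theta=\nabla_\xi\Psi(\omega_\theta)$. The \emph{base point} and the \emph{tube} of $\tau$ are
\[
y_\tau=c_P+t_0v_\theta,\qquad\Pi_\tau=\{(y,t)\in\Delta:|y-y_\tau+tv_\theta|\le2h\}.
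\]
Let $\cW$ be the set of labels with $\Pi_\tau\ne\varnothing$, so that $\#\cW\le R^C$. For $\cV\subset\cW$ and $B\in\cD_\rho$, the mass starting from $B$ is
\[
m_B(\cV)=\sum_{\tau\in\cV,\ y_\tau\in B}\|a_\tau\|_2^2 .
\]

\begin{lemma}\label{lem:packets}
For every set $\cV$ of labels,
\begin{equation}\label{eq:tails}
\Big\|\sum_{\tau\in\cV}|Sf_\tau|\,1_{\wt\Delta\setminus\wt\Pi_\tau}\Big\|_2^2\lesssim R^{-N}\sum_{\tau\in\cV}\|a_\tau\|_2^2 .
\end{equation}
Moreover, for $\cV\subset\cW$,
\begin{align}
\sum_Bm_B(\cW)^{p/2}&\lessapprox\|f\|_{[\rho]}^p+O(R^{-N}\|f\|_2^p),\label{eq:analysis}\\
\|f_\cV\|_{[\rho]}^p&\lessapprox\sum_Bm_B(\cV)^{p/2}+O(R^{-N}\|f\|_2^p).\label{eq:synthesis}
\end{align}
\end{lemma}

\begin{proof}
We have $S(t)f_\tau=e((t-t_0)\Psi(D))(\chi\varphi_\theta)(D)a_\tau$ and $|t-t_0|\le r$ on $\Delta$. By Lemma \ref{lem:kernel}, on $\wt\Delta\setminus\wt\Pi_\tau$ this is dominated by the convolution of $|a_\tau|$ with a function of $L^1$ norm $O(R^{-N})$, which depends only on $\theta$ and $t$. For fixed $\theta$ the $a_\tau$ have disjoint supports, and there are at most $R^C$ values of $\theta$. This proves \eqref{eq:tails}.

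At times $\pm t_0$, the width in Lemma \ref{lem:kernel} is $r^{1/2}+t_0r^{-1/2}\lesssim\rho$. Let $B^*$ be the concentric dilate of $B$ by $R^{\eps_0}$, and suppose that $y_\tau\in B$. Then, up to errors $O(R^{-N}\|f\|_2)$ in $L^2$, the function $a_\tau$ depends only on $f1_{\wt{B^*}}$, and $f_\tau$ is supported in $\wt{B^*}$. By \eqref{eq:Bessel}, and up to such errors,
\[
m_B(\cW)^{1/2}\le\|f\|_{L^2(\wt{B^*})},
\]
and $f_\cV$ is a sum over $B$ of functions supported in $\wt{B^*}$ with $L^2$ norm at most $m_B(\cV)^{1/2}$. At most $R^C$ cubes $B$ occur. Each $B^*$ meets $\lessapprox1$ cubes of $\cD_\rho$, and each such cube meets $\lessapprox1$ of the $B^*$. Both remaining estimates follow.
\end{proof}

\section{Refined Decoupling}\label{sec:decoupling}

\subsection{The Euclidean Estimate}
Consider a compact strictly convex $C^2$ hypersurface in $\R^{d+1}$ with Gaussian curvature $\sim1$, and put $p_d=2+4/d$. Cover its $r^{-1}$-neighborhood by finitely overlapping blocks $\vartheta$ of dimensions $\sim r^{-1/2}\times\dots\times r^{-1/2}\times r^{-1}$. For each $\vartheta$, cover $\R^{d+1}$ by finitely overlapping tubes $\cT$ normal to $\vartheta$, of length $\sim r^{1+\eps'}$ and radius $\sim r^{(1+\eps')/2}$. A function $g$ is \emph{microlocalized} to such a tube if $\widehat g$ is supported in $2\vartheta$ and the $L^{p_d}$ norm of $g$ outside $2\cT$ is $O(r^{-N}\|g\|_{p_d})$.

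\begin{proposition}[{\cite[Theorem 4.2]{GIOW}}]\label{prop:GIOW}
Let $\eps'$ be sufficiently small in terms of $\eps_0$. Let $\mathbb W$ be a set of these tubes meeting a cube of side $r$. Suppose that each $g_\cT$, $\cT\in\mathbb W$, is microlocalized to $\cT$ and that $\|g_\cT\|_{p_d}\sim\kappa$. Let $X$ be a union of $r^{1/2}$-cubes in that cube, each meeting at most $M$ of the tubes $2\cT$. Then
\[
\Big\|\sum_{\cT\in\mathbb W}g_\cT\Big\|_{L^{p_d}(X)}^2\lesssim r^{\eps_0}\Big(\frac M{\#\mathbb W}\Big)^{2/(d+2)}\kappa^2\,\#\mathbb W .
\]
\end{proposition}

The constant is uniform over the graphs of admissible phases. The next lemma and its proof are essentially those of \cite[Section 4]{CIW}. We include the argument because our wave packets are slightly different.

\begin{lemma}\label{lem:weighted}
Let $(\Psi,\chi)$ be admissible on $\R^d$, and let $\psi_\theta$ be $r$-bumps at $r^{-1/2}$-separated points $\omega_\theta$. Let $\cI$ be a set of at most $R^C$ pairs $\iota=(\theta,P)$, with $P$ a dyadic $r^{1/2}$-cube in $\R^d$ and $\chi\psi_\theta\not\equiv0$. For $a_\iota\in L^2(P)$, put
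\[
F_\iota=e(t\Psi(D))(\chi\psi_\theta)(D)a_\iota,\qquad
Z_\iota=\{(z,t):|t|\le r,\ |z-c_P+t\nabla\Psi(\omega_\theta)|\le h\}.
\]
Suppose that $0\le W\le R^C$ is supported in $|t|\le r$, that $V\ge R^{-C}$, and that $\int_{Z_\iota}W\le V$ for all $\iota\in\cI$. Then
\[
\int\Big|\sum_{\iota\in\cI}F_\iota\Big|^2W^{2/(d+2)}\lessapprox V^{2/(d+2)}\sum_{\iota\in\cI}\|a_\iota\|_2^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\sum\|a_\iota\|_2^2=1$, so that errors $O(R^{-N})$ are harmless. By Lemma \ref{lem:kernel}, $F_\iota$ is such an error in $\{|t|\le r\}\setminus Z_\iota$. Each $Z_\iota$ meets $O(1)$ dyadic cubes of side $r$. It thus suffices to integrate over one such cube in $|t|\le r$, keeping only the $\iota$ for which $Z_\iota$ meets it.

Let $g_\iota=\zeta(t/r)F_\iota$, where $\zeta$ is Schwartz, $|\zeta|\ge1$ on $[-1,1]$, and $\widehat\zeta$ is supported in $[-1,1]$. Bernstein's inequality gives
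\[
\|g_\iota\|_{p_d}\lesssim r^{1/p_d}\,r^{-(d/2)(1/2-1/p_d)}\|a_\iota\|_2=\|a_\iota\|_2 .
\]
Discard the $\iota$ with $\|g_\iota\|_{p_d}\le R^{-N_0}$, for a large fixed $N_0$. The Fourier transform of each remaining $g_\iota$ is supported in a block over $\omega_\theta$ on the graph of $\Psi$. By Lemma \ref{lem:kernel} and the decay of $\zeta$, the function $g_\iota$ is microlocalized to a tube $\cT_\iota$. Each tube arises from $\lessapprox1$ labels. After splitting $\cI$ into $\lessapprox1$ parts, we may assume that the $\cT_\iota$ are distinct and that $\|g_\iota\|_{p_d}\sim\kappa$.

For dyadic $M\ge1$, let $X_M$ be the union of those $r^{1/2}$-cubes in our cube that meet at least $M$ and fewer than $2M$ of the tubes $2\cT_\iota$. Outside these $O(\log R)$ sets, $\sum g_\iota$ is an error term. Since $\eps'\ll\eps_0$, each $r^{1/2}$-cube in our cube that meets $2\cT_\iota$ lies in $Z_\iota$. Double counting gives
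\[
M\int_{X_M}W\le V\#\cI .
\]
By H\"older's inequality and Proposition \ref{prop:GIOW},
\[
\int_{X_M}\Big|\sum_\iota g_\iota\Big|^2W^{2/(d+2)}
\lessapprox\Big(\frac M{\#\cI}\Big)^{2/(d+2)}\kappa^2\#\cI\,\Big(\frac{V\#\cI}M\Big)^{2/(d+2)}
=V^{2/(d+2)}\kappa^2\#\cI .
\]
Finally, $\kappa^2\#\cI\lesssim\sum\|a_\iota\|_2^2$.
\end{proof}

\subsection{Transference to the Waveguide}
We return to the wave packets of Section \ref{sec:packets}.

\begin{lemma}\label{lem:waveguide}
Let $\cQ$ be a family of dyadic $r^{1/2}$-cubes in $\Delta$. Let $E\subset\bigcup_{Q\in\cQ}\wt Q$ satisfy $|E\cap\wt Q|\le\mu$ for all $Q$, where $\mu\ge R^{-C}$. Let $\cV\subset\cW$ and $H\ge1$, and suppose that each $\Pi_\tau$, $\tau\in\cV$, meets at most $H$ cubes of $\cQ$. Then
\begin{equation}\label{eq:waveguide}
\int_E|Sf_\cV|^2\lessapprox\Gamma\sum_{\tau\in\cV}\|a_\tau\|_2^2,\qquad\text{where}\quad
\Gamma^\sigma=(Hr^{1/2})^b\,r^{(1-\alpha)j/2}\,\mu H .
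\end{equation}
\end{lemma}

\begin{proof}
We show that the estimate holds with each of
\[
\Gamma_1=Hr^{1/2},\qquad\Gamma_2=(\mu H)^{2/(n+2)},\qquad\Gamma_3=\big(r^{(1-\alpha)m/2}\mu H\big)^{2/(m+n+2)}
\]
in place of $\Gamma$. This suffices, because
\[
\Gamma^\sigma=\Gamma_1^{\,b}\ \Gamma_2^{(1-j/m)(n+2)/2}\ \Gamma_3^{(j/m)(m+n+2)/2}
\]
and, by \eqref{eq:sigma}, the three exponents add up to $\sigma$. Note that $|E\cap\wt\Pi_\tau|\le\mu H$ for $\tau\in\cV$.

\emph{The bound $\Gamma_1$.} By \eqref{eq:tails}, on $\wt Q$ we may keep only the packets whose tubes meet $Q$. By \eqref{eq:energy} and \eqref{eq:Bessel}, the integral over $\wt Q$ is then $\lesssim r^{1/2}\sum\|a_\tau\|_2^2$, summed over those packets. Each $\tau$ occurs for at most $H$ cubes.

\emph{The bound $\Gamma_2$.} Let $W(y,t)\le L^m$ be the measure of the slice $\{x:(x,y,t)\in E\}$. Bernstein's inequality in $x$ gives
\[
\int_E|Sf_\cV|^2\lesssim\int\min\{1,W\}\,\|Sf_\cV\|_{L^2_x}^2\,\rmd y\,\rmd t\le\sum_{k\in L^{-1}\Z^m}\int|(Sf_\cV)^k|^2\,W^{2/(n+2)}\,\rmd y\,\rmd t .
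\]
Here the superscript $k$ denotes the coefficient in the orthonormal basis $L^{-m/2}e(k\cdot x)$. We have
\[
(Sf_\cV)^k=\sum_{\tau\in\cV}e\big((t-t_0)\Psi(k,D_y)\big)(\chi\varphi_\theta)(k,D_y)\,a_\tau^k .
\]
Write $\omega_\theta=(k_\theta,\xi_\theta)$. For fixed $k$, only $O(1)$ values of $k_\theta$ contribute. Each gives a sum as in Lemma \ref{lem:weighted}, with $d=n$, phase $\Psi(k,\cdot)$ and time $t-t_0$. Since $\nabla_\xi\Psi(k,\xi_\theta)=v_\theta+O(r^{-1/2})$, the part in $\Delta$ of each Euclidean tube lies in the corresponding $\Pi_\tau$. So we may take $V=\mu H$. Now sum in $k$, using $\sum_k\|a_\tau^k\|_2^2=\|a_\tau\|_2^2$.

\emph{The bound $\Gamma_3$.} Let $E^\sharp\subset\R^{m+n+1}$ be the part of the periodic lift of $E$ with $x\in[0,rL)^m$. Then
\[
\int_{E^\sharp}|Sf_\cV|^2=r^m\int_E|Sf_\cV|^2 .
\]
Cut each periodic function $a_\tau$ into pieces supported on dyadic $r^{1/2}$-cubes of $\R^{m+n}$. By Lemma \ref{lem:kernel}, the pieces with $|x|\ge CrL$ contribute $O(R^{-N}\|a_\tau\|_2)$ on $E^\sharp$. The squared norms of the other pieces add up to $O(r^m\|a_\tau\|_2^2)$.

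Apply Lemma \ref{lem:weighted} to these pieces, with $d=m+n$ and $W=1_{E^\sharp}$. Over $\Delta$, a Euclidean tube $Z_\iota$ projects into the corresponding $\Pi_\tau$. Its $x$-sections lie in balls of radius $h$, and these meet $O((1+h/L)^m)$ period cells. Since $L\ge r^{1/a_0}\ge r^{\alpha/2}$,
\[
|E^\sharp\cap Z_\iota|\lesssim(1+h/L)^m|E\cap\wt\Pi_\tau|\lessapprox r^{(1-\alpha)m/2}\mu H .
\]
The factors $r^m$ cancel, and we obtain the bound $\Gamma_3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemmas \ref{lem:LP} and \ref{lem:reduction}, it remains to prove the following.

\begin{theorem}\label{thm:local}
For every small $\eps>0$, we have $A(T)\lesssim R^{C\eps}$ uniformly in $T\le R$.
\end{theorem}

\begin{proof}
Let $R^\eps\le r\le T$. Let $K$ be the power of $4$ with $r^\eps\le K<4r^\eps$, and put $r'=r/K$ and $\beta=\lceil r^{\eps^2}\rceil$. We shall prove that
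\begin{equation}\label{eq:recursion}
A(r)\lessapprox\beta A(r')+r^{C\eps}.
\end{equation}

\medskip\noindent\textbf{Step 1. Preparing the set.}
Fix $\Delta$, $E\subset\wt\Delta$ and $f$ with $\|f\|_{[\rho]}\le1$. By \eqref{eq:local} we may replace $f$ by $f_\Delta$, so that $\|f\|_2\le R^C$. Then \eqref{eq:analysis} becomes
\begin{equation}\label{eq:mass}
\sum_Bm_B(\cW)^{p/2}\lessapprox1 .
\end{equation}
Divide $\Delta$ into dyadic $r^{1/2}$-cubes $Q$. Those with $|E\cap\wt Q|\le r^{-(n+1)/2}$ carry a part of $E$ of measure at most $1$, and Lemma \ref{lem:trivial} handles that part. The other cubes fall into $O(\log R)$ classes according to the size of $|E\cap\wt Q|$. We may therefore assume that $E$ lies over a nonempty family $\cQ$ of cubes with
\[
\mu/2<|E\cap\wt Q|\le\mu\quad(Q\in\cQ),\qquad\mu\ge R^{-C}.
\]
In particular $|E|\sim\mu\#\cQ$, and errors $O(R^{-N})$ can be ignored.

\medskip\noindent\textbf{Step 2. Two-ends reduction.}
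Divide $\Delta$ into $K^{n+1}$ dyadic cubes $\Delta'$ of side $r'$, and put $E_{\Delta'}=E\cap\wt{\Delta'}$. For $\tau\in\cW$, let $H(\tau,\Delta')$ be the number of $Q\in\cQ$ that lie in $\Delta'$ and meet $\Pi_\tau$.

Let $\tau$ \emph{mark} the $\beta$ cubes $\Delta'$ with the largest values of $H(\tau,\Delta')$, breaking ties arbitrarily. Let $H(\tau)$ be the smallest of these $\beta$ values. Thus
\begin{equation}\label{eq:mark}
H(\tau,\Delta')\ge H(\tau)\ \text{ if $\tau$ marks }\Delta',\qquad H(\tau,\Delta')\le H(\tau)\ \text{ otherwise}.
\end{equation}
Let $\cV(\Delta')$ be the set of labels that mark $\Delta'$. For dyadic $H\ge1$, let $\cW_H$ be the set of labels with $H\le H(\tau)<2H$. There are $O(\log R)$ nonempty classes $\cW_H$.

If $H(\tau)=0$ and $\tau$ does not mark $\Delta'$, then $\wt\Pi_\tau$ misses $E_{\Delta'}$. So \eqref{eq:tails} gives, up to an error $O(R^{-N})$ in $L^2(E_{\Delta'})$,
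\begin{equation}\label{eq:split}
Sf=Sf_{\cV(\Delta')}+\sum_HSf_{\cW_H\setminus\cV(\Delta')}\qquad\text{on }E_{\Delta'}.
\end{equation}

We treat the first term by induction. Put $\rho'=T/(r')^{1/2}$. By \eqref{eq:norms}, $(r')^{n/(2\sigma)}\|g\|_{[\rho']}^2\le r^{n/(2\sigma)}\|g\|_{[\rho]}^2$ for every $g$. The definition of $A(r')$ and H\"older's inequality then give
\[
\sum_{\Delta'}\int_{E_{\Delta'}}|Sf_{\cV(\Delta')}|^2\le A(r')\big(r^{n/2}|E|\big)^{1/\sigma}\Big(\sum_{\Delta'}\|f_{\cV(\Delta')}\|_{[\rho]}^p\Big)^{2/p}.
\]
Each label marks exactly $\beta$ cubes, and $p\ge2$. Hence
\[
\sum_{\Delta'}m_B(\cV(\Delta'))^{p/2}\le\big(\beta\,m_B(\cW)\big)^{p/2}.
\]
By \eqref{eq:synthesis} and \eqref{eq:mass}, we conclude that
\begin{equation}\label{eq:marked}
\sum_{\Delta'}\int_{E_{\Delta'}}|Sf_{\cV(\Delta')}|^2\lessapprox\beta A(r')\big(r^{n/2}|E|\big)^{1/\sigma}.
\end{equation}

\medskip\noindent\textbf{Step 3. Counting base points.}
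Let $\cB_H$ be the set of cubes in $\cD_\rho$ that contain $y_\tau$ for some $\tau\in\cW_H$.

\begin{lemma}\label{lem:count}
We have $\#\cB_H\lessapprox r^{C\eps}\,H^{-1-b}\,r^{n/4+(1-u_n)b/2}\,\#\cQ$.
\end{lemma}

\begin{proof}
Put $\delta=h/r$, so that $r^{-1/2}\le\delta\le r^{-1/3}$. For a small constant $c>0$, consider
\[
\Lambda(y,t)=\frac{cT}r\Big(\frac{y-y_0}t,\ \frac Tt-\frac T{t_0}\Big)
\]
on the region $|y-y_0|\lesssim r$, $|t-t_0|\le r/2$. Since $t\sim T\ge r$ there, $\Lambda$ takes values in $B(0,1/2)$ and satisfies $|\Lambda w-\Lambda w'|\sim|w-w'|/r$. It sends the axis $y=y_\tau-tv_\theta$ into a line $\ell_\tau$ of slope $(y_\tau-y_0)/T$. These slopes are bounded for $\tau\in\cW$.

Since $T\delta=R^{\eps_0}\rho$, we can choose $\gtrapprox\#\cB_H$ labels in $\cW_H$ whose base points are $CT\delta$-separated. Their lines $\ell_\tau$ form a family $\cL$ with $\delta$-separated directions.

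Fix a chosen label $\tau$. By \eqref{eq:mark}, in each of its $\beta$ marked cubes we can select exactly $H$ cubes $Q\in\cQ$ that meet $\Pi_\tau$. For each selected $Q$, let $w_Q$ be the point of the axis of $\tau$ that has the same time coordinate as the center $c_Q$ of $Q$. Then $|w_Q-c_Q|\lesssim h$. Define
\[
Y(\ell_\tau)=\bigcup_{Q\text{ selected}}B(\Lambda w_Q,\delta).
\]
These balls have overlap $O(R^{(n+1)\eps_0})$, so
\[
|Y(\ell_\tau)|\gtrsim R^{-(n+1)\eps_0}\beta H\delta^{n+1}.
\]
In particular, the shading is $\lambda$-dense with $\lambda\sim R^{-(n+1)\eps_0}H\delta$.

Let $J$ be a $\delta\times\delta^{3\eps}$-tube. The selected cubes whose balls meet $J$ lie in a set of diameter $O(r\delta^{3\eps})=O(r')$, hence in $O(1)$ cubes $\Delta'$. There are thus $O(H)$ of them, and
\[
\frac{|Y(\ell_\tau)\cap J|}{|Y(\ell_\tau)|}\lesssim\frac{R^{(n+1)\eps_0}}\beta\le r^{-\eps^2/2}\le\delta^{\eps^2}.
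\]
So the shading is $(3\eps,\eps^2)$-two-ends.

All the shadings lie within $O(\delta)$ of the points $\Lambda c_Q$, $Q\in\cQ$. By \eqref{eq:jb}, we have $b\le n/(2(2-u_n))$. Corollary \ref{cor:twoends} therefore gives
\[
\delta^{n+1}\#\cQ\gtrapprox r^{-C\eps}\,\delta^{n/2}\,(H\delta^{1-u_n})^b\,H\delta^{n+1}\,\#\cB_H .
\]
Since $\delta\ge r^{-1/2}$, the lemma follows.
\end{proof}

\medskip\noindent\textbf{Step 4. The unmarked cubes.}
Fix $H$ and $\Delta'$. By \eqref{eq:mark}, a tube with label in $\cW_H\setminus\cV(\Delta')$ meets at most $2H$ of the cubes of $\cQ$ in $\Delta'$. Apply Lemma \ref{lem:waveguide} to $E_{\Delta'}$, and then H\"older's inequality and \eqref{eq:mass}. With $\Gamma$ as in \eqref{eq:waveguide}, we get
\[
\int_{E_{\Delta'}}|Sf_{\cW_H\setminus\cV(\Delta')}|^2\lessapprox\Gamma\sum_{B\in\cB_H}m_B(\cW)\lessapprox\big(\Gamma^\sigma\#\cB_H\big)^{1/\sigma}.
\]
When we insert Lemma \ref{lem:count}, the powers of $H$ cancel. By \eqref{eq:jb},
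\[
\Gamma^\sigma\#\cB_H\lessapprox r^{C\eps}\,r^{n/4+[(2-u_n)b+(1-\alpha)j]/2}\,\mu\#\cQ\sim r^{C\eps}\,r^{n/2}|E| .
\]
Summing over $H$ and over the $K^{n+1}$ cubes $\Delta'$ costs a further factor $\lessapprox r^{C\eps}$. Together with \eqref{eq:split} and \eqref{eq:marked}, this proves \eqref{eq:recursion}.

\medskip\noindent\textbf{Step 5. Iteration.}
Start from $r=T$ and apply \eqref{eq:recursion} until the scale is below $R^\eps$. Lemma \ref{lem:trivial} bounds $A$ at that scale by $\lessapprox R^\eps$. The $i$-th scale is at most $T^{(1-\eps)^i}$. So there are $O_\eps(1)$ steps, and the product of the factors $\beta$ is
\[
\lesssim T^{\eps^2\sum_{i\ge0}(1-\eps)^i}=T^\eps .
\]
Hence $A(T)\lessapprox R^{C\eps}$. Choosing $\eps_0$ small in terms of $\eps$ proves Theorem \ref{thm:local}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
For $m=0$, take $j=0$ and omit $\Gamma_3$. The same argument then gives the Euclidean estimate of \cite[Corollary 1.3]{ST}. Also, the value of $u_n$ enters only through Corollary \ref{cor:twoends}. The two-ends Furstenberg conjecture of \cite{WW} would allow $u_n=1$, and so would give the optimal range $p\ge2+4/(m+2n)$ for $1<a_0\le2$.
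\end{remark}

\appendix
\section{The exponent $p_0$}\label{sec:p0}

We check \eqref{eq:jb}. Given $j\in[0,m]$ with $2(1-\alpha)j\le n$, the first equation in \eqref{eq:jb} determines a number $b\ge0$. For this $b$,
\[
q:=n+j+2b=\frac{n(3-u_n)+(2\alpha-u_n)j}{2-u_n}=
\begin{cases}
2+(2\alpha-1)j,&n=1,\\[4pt]
\dfrac{7+(3\alpha-1)j}2,&n=2,\\[8pt]
\dfrac{n(11n+54)+((8n+36)\alpha-n)j}{7n+36},&n\ge3.
\end{cases}
\]
If $a_0\le2$, then $\alpha=1$ and we take $j=m$. If $a_0>2$, then $\alpha=2/a_0$ and the allowed range is $0\le j\le j_*$. We take $j=j_*$ when the coefficient of $j$ above is positive, and $j=0$ otherwise. In every case, $2+4/q$ is the exponent $p_0$ of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{B} A. Barron, On global-in-time Strichartz estimates for the semiperiodic Schr\"odinger equation, \emph{Anal. PDE} 14 (2021).

\bibitem{BD} J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015), 351--389.

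\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, Some sharp inequalities of Mizohata--Takeuchi-type, \emph{Rev. Mat. Iberoam.} 40 (2024); arXiv:2302.11877.

\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang and P.-L. Yung, A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve, arXiv:2510.04345.

\bibitem{CGSY} X. Chen, Z. Guo, M. Shen and L. Yan, On smoothing estimates for Schr\"odinger equations on product spaces $\T^m\times\R^n$, arXiv:2301.05450.

\bibitem{GOW} S. Gan, C. Oh and S. Wu, A note on local smoothing estimates for fractional Schr\"odinger equations, arXiv:2109.05401.

\bibitem{GMZ} C. Gao, C. Miao and J. Zheng, Improved local smoothing estimate for the fractional Schr\"odinger operator, arXiv:2001.08574.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, On Falconer's distance set problem in the plane, \emph{Invent. Math.} 219 (2020), 779--830.

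\bibitem{KT} N. H. Katz and T. Tao, New bounds for Kakeya problems, \emph{J. Anal. Math.} 87 (2002), 231--263.

\bibitem{OS} T. Orponen and P. Shmerkin, Projections, Furstenberg sets, and the $ABC$ sum-product problem, arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang, Furstenberg sets estimate in the plane, arXiv:2308.08819.

\bibitem{R} K. M. Rogers, A local smoothing estimate for the Schr\"odinger equation, \emph{Adv. Math.} 219 (2008), 2105--2122.

\bibitem{RS} K. M. Rogers and A. Seeger, Endpoint maximal and smoothing estimates for Schr\"odinger equations, \emph{J. Reine Angew. Math.} 640 (2010), 47--66.

\bibitem{ST} W. Sun and J. Tan, Local smoothing estimates of a class of Schr\"odinger operators on waveguides using refined decoupling, arXiv:2610.41219.

\bibitem{T99} T. Tao, The Bochner--Riesz conjecture implies the restriction conjecture, \emph{Duke Math. J.} 96 (1999), 363--375.

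\bibitem{T03} T. Tao, A sharp bilinear restriction estimate for paraboloids, \emph{Geom. Funct. Anal.} 13 (2003), 1359--1384.

\bibitem{WW} H. Wang and S. Wu, Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities, arXiv:2411.08871.

\bibitem{WW2} H. Wang and S. Wu, Two-ends Furstenberg estimates in the plane, \emph{Math. Ann.} 395 (2026), Article 91.

\bibitem{Wo} T. Wolff, A sharp bilinear cone restriction estimate, \emph{Ann. of Math.} 153 (2001), 661--698.

\bibitem{Wu} S. Wu, Weighted $L^2$ estimates with applications to $L^p$ problems, arXiv:2506.02650.

\end{thebibliography}

\end{document}
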